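\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mod}{\mathrm{Mod}(S,Z)}
\newcommand{\Mor}{\mathbf{Mor}}
\newcommand{\SC}{\mathbf{SC}_{g,n}}
\newcommand{\augteich}{\widehat{\mathcal T}_{(S,Z)}}
\newcommand{\augmod}{\widehat{\mathcal M}_{(S,Z)}}
\newcommand{\DMC}{\overline{\mathcal M}_{g,n}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}

\title{The Deligne--Mumford compactification by way of branched covers}
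\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J. Hubbard and S. Koch showed that augmented Teichm\"uller space modulo the mapping class group is a coarse moduli space for stable curves in the analytic category, and that it is isomorphic to the Deligne--Mumford compactification. We give a short proof. A stable curve is presented as a branched cover of the sphere, a node becomes a double branch point, and the charts are linear slices of the space of branch points. The argument applies directly to non-reduced bases. It needs no plumbing estimates, no quadratic differentials, and no prior complex structure on Teichm\"uller space.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix $g,n\geq0$ with $2g-2+n>0$. The moduli space $\mathcal M_{g,n}$ has two classical compactifications with the same points, namely the isomorphism classes of stable curves. The first is the projective variety $\DMC$ of P. Deligne, D. Mumford and F. Knudsen \cite{DM,Kn}. For the second, take a closed oriented surface $S$ of genus $g$ and a set $Z\subset S$ of $n$ labelled points, and divide the augmented Teichm\"uller space $\augteich$ by the mapping class group $\Mod$. The quotient $\augmod$ comes with a topology and nothing more. In \cite{HK}, J. Hubbard and S. Koch gave it an analytic structure, characterized that structure by a universal property, and identified the result with $\DMC$. Our purpose is to prove their theorem more simply.

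\subsection*{Coarse moduli spaces}
For a complex analytic space $T$, reduced or not, let $\SC(T)$ be the set of isomorphism classes of flat proper families of stable $n$-pointed curves of genus $g$ over $T$.

\begin{maintheorem}[Hubbard--Koch]
The topological space $\augmod$ carries a normal analytic structure, locally the quotient of a manifold of dimension $3g-3+n$ by a finite group, with the following properties.
\begin{enumerate}
\item There is a natural transformation $\eta:\SC\to\Mor(\bullet,\augmod)$ which sends each stable curve to its isomorphism class. Given any analytic space $Y$ and any natural transformation $\eta_Y:\SC\to\Mor(\bullet,Y)$, exactly one morphism $F:\augmod\to Y$ satisfies $\eta_Y=F_*\circ\eta$.
\item The bijection $\DMC^{an}\to\augmod$ which matches isomorphism classes is an isomorphism of analytic spaces.
\end{enumerate}
\end{maintheorem}

The proof starts from one observation. In the coordinates $\zeta=(u+v)/2$ and $w=(u-v)/2$, the curve $uv=\tau$ is the double cover
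\[
w^2=\zeta^2-\tau .
\]
Seen through a meromorphic function, then, a node is a pair of branch points that have met, and opening the node moves them apart. A deformation of a curve \emph{together with a function} is described exactly by its branch points and by the values of the function at the marked points. The choice of function is a finite-dimensional redundancy, and the ordinary implicit function theorem removes it.

\subsection*{Outline}
Section \ref{curves} fixes terms and lists the results we quote. The work is then done in three places:
\begin{itemize}
\item Section \ref{aug} shows by a normal families argument that limits of stable curves are unique;
\item Sections \ref{covers} and \ref{universal} construct a universal deformation $X_B\to B$ of any stable curve $X_0$;
\item Section \ref{charts} combines the two to show that $B/\Aut(X_0)$ is an open subset of $\augmod$.
\end{itemize}
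The two parts of the theorem follow formally in Sections \ref{main} and \ref{compare}. Markings of families play no role in any of this. In Section \ref{Qsect} we also recover the finer result \cite[Theorem 10.1]{HK}, that the partial quotient $\Q_\Gamma$ of $\augteich$ is a fine moduli space for $\Gamma$-marked families.

\subsection*{Earlier work}
The space $\augteich$ is due to L. Bers \cite{Bers} and W. Abikoff \cite{Ab}, and W. Harvey \cite{Ha} identified $\augmod$ with $\DMC$ topologically. Hubbard and Koch obtain charts by plumbing. To show that these are charts, they use the continuity of the hyperbolic metric in families, asymptotics of quadratic differentials, an induction over strata, and a monodromy computation. None of these appears here. The formal deduction of the coarse moduli property from local universal families does follow theirs.

Universal deformations of stable curves have also been constructed from the Hilbert scheme \cite[Chapter XI]{ACG}, and, over smooth bases, by intersecting Hilbert manifolds of maps (J. Robbin and D. Salamon \cite{RS}). V. Hinich and A. Vaintrob \cite{HV} build orbifold structures on quotients of $\augteich$ from the Deligne--Mumford stack and a special plumbing atlas. We use none of these constructions.

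The ideas behind our charts are old. Counting moduli by branch points goes back to Riemann and Hurwitz, and H. Rauch \cite{Ra} used branch points as local moduli of smooth curves. That deformations of a map from a nodal curve to a line can be studied germ by germ, at the nodes and critical points, is familiar in enumerative geometry; see R. Vakil \cite[\S2.2]{Va}, and A. Deopurkar \cite{De} for covers with colliding branch points. Slicing a larger smooth parameter space is also the method of \cite{ACG}, and Lemma \ref{limits} is a form of the well-known separatedness of the moduli problem. Our contribution is to assemble these ideas into a short proof.

\section{Stable curves and their families}\label{curves}

A \emph{stable curve} $X$ is a compact connected reduced analytic curve of arithmetic genus $g$ with only nodes as singularities, together with $n$ distinct labelled smooth points, subject to one condition: every component of the complement $X^*$ of the nodes and marked points has negative Euler characteristic. Isomorphisms respect the labels. The group $\Aut(X)$ is finite.

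A \emph{family} is a flat proper morphism $p:X\to T$ with $n$ sections, whose fibers $X_t$ are stable curves. A \emph{morphism of families} is a cartesian square compatible with the sections. A \emph{deformation} of a stable curve $X_0$ is a family over a germ $(T,0)$, with an identification of the central fiber with $X_0$. We shrink representatives of germs freely. In \cite{HK} flatness is expressed by local equations $uv=\tau$, where $\tau$ is a function on $T$. Such families are flat, and the converse follows from Theorem \ref{kuranishi}.

Besides textbook facts such as Riemann--Roch, Weierstrass preparation and Remmert's proper mapping theorem, we quote the following.

\begin{enumerate}
\item[(T1)] (Grauert; see \cite[Chapter III]{BS}.) Let $\mathcal L$ be a line bundle on a family $p:X\to T$ with $H^1(X_0,\mathcal L)=0$. Then near $0$ the sheaf $p_*\mathcal L$ is locally free, with fiber $H^0(X_t,\mathcal L)$ at $t$.
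\item[(T2)] (Cartan \cite{Ca}.) The quotient of a complex manifold by a finite group of automorphisms is a normal analytic space, through which every invariant morphism factors uniquely.
\item[(T3)] (See \cite{GR}.) A holomorphic homeomorphism from a reduced space onto a normal space is an isomorphism. A holomorphic map between manifolds of the same dimension is open if its fibers are finite, and is a local isomorphism if it is injective.
\item[(T4)] (The Schwarz lemma for quasiconformal maps \cite[\S II.3]{LV}.) There is an increasing homeomorphism $\omega$ of $[0,\infty)$ with this property: a $2$-quasiconformal embedding of one hyperbolic Riemann surface in another takes each path of length at most $\ell$ to a path homotopic, with fixed ends, to one of length at most $\omega(\ell)$.
\item[(T5)] (\cite[Theorem 8.3.1]{Be}.) If two loops with the same base point on a hyperbolic Riemann surface do not commute in the fundamental group, their lengths satisfy $\sinh(\ell_1/2)\sinh(\ell_2/2)\geq1$.
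\item[(T6)] (\cite{DM,Kn}; see \cite[Chapter XII, \S9]{ACG}.) The algebraic coarse moduli space $\DMC$ is a normal projective variety. There is an algebraic family over a complete variety $V$ in which every stable curve occurs as a fiber.
\end{enumerate}
The last item concerns only the algebraic object with which $\augmod$ is to be compared; \cite{HK} uses a stronger form of it for that comparison. We also use the compactness of $V$ as a shortcut in Section \ref{charts}. Remark \ref{noalg} gives an analytic substitute.

\section{The augmented Teichm\"uller space}\label{aug}

Let $X$ be a stable curve, and let $X'$ be a stable curve or the surface $(S,Z)$. A \emph{contraction} $c:X'\to X$ is a continuous map respecting the marked points, which is an orientation-preserving homeomorphism over the complement of the nodes, and under which the preimage of each node is a node or a simple closed curve. It has an inverse $c^{-1}:X^*\to X'^*$, which by stability is injective on fundamental groups. A \emph{core} of $X$ is the compact surface left after removing small disjoint round neighborhoods of the nodes and marked points. It is a deformation retract of $X^*$.

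A \emph{marking} of $X$ is a contraction $\phi:S\to X$. It collapses a multicurve $\Gamma_\phi$. Two markings of $X$ are equivalent if, after an isotopy of $(S,Z)$, they collapse the same multicurve $\Gamma$ and induce isotopic homeomorphisms $S/\Gamma\to X$. It is the same to ask that their inverses $X^*\to S-Z$ be homotopic. For a multicurve $\Gamma$, let $\Delta_\Gamma\subset\Mod$ be the free abelian group generated by the Dehn twists about its curves. By elementary surface topology \cite[\S1.3 and \S3.6]{FM},
\begin{equation}\label{transitive}
\begin{gathered}
\text{$\Mod$ acts transitively on the classes of markings of $X$,}\\
\text{and the stabilizer of the class of $\phi$ is $\Delta_{\Gamma_\phi}$.}
\end{gathered}
\end{equation}

\begin{definition}
The space $\augteich$ is the set of isomorphism classes of stable curves with a class of markings. A basic neighborhood of $(X,\phi)$ is given by a core $K\subset X$ and a number $\epsilon>0$. It consists of the $(X',\phi')$ admitting a contraction $c:X'\to X$ such that $c\phi'$ is equivalent to $\phi$, and $c^{-1}$ has maximal dilatation less than $1+\epsilon$ near $K$. We give $\augmod=\augteich/\Mod$ the quotient topology.
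\end{definition}

This is the usual topology. See \cite{Ab} and \cite[Theorem 6.1]{Mo} for its equivalence with the descriptions by hyperbolic geometry.

Call a sequence of contractions $c_k:X_k\to X$ an \emph{approximation} if the dilatation of $c_k^{-1}$ tends to $1$ on every core. By \eqref{transitive}, the points of $\augmod$ are the isomorphism classes $[X]$, and markings lift through contractions. The quotient map is open, so $\augmod$ is first countable, and $[X_k]\to[X]$ if and only if there is an approximation $c_k:X_k\to X$, defined for large $k$.

Given maps $c_k,c_k'$ from $X_k$ to a fixed metric space, we write $c_k\approx c_k'$ if the uniform distance between them tends to $0$.

\begin{lemma}\label{limits}
Let $c_k:X_k\to X$ and $c_k':X_k\to X'$ be approximations. Then there is an isomorphism $\alpha:X\to X'$ such that $c_k'\approx\alpha c_k$ along a subsequence.
\end{lemma}

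\begin{proof}
Lengths in $X_k^*$ refer to its hyperbolic metric.

\step{Step 1. Cores go into cores.}
We claim that for each core $K\subset X$ there is a core $K'\subset X'$ with $c_k^{-1}(K)\subset c_k'^{-1}(K')$ for large $k$.

Every point of $K$ is the base point of two non-commuting loops in $K$ of uniformly bounded length. Apply (T4) to $c_k^{-1}$ on the interior of a larger core. For large $k$, every $y\in c_k^{-1}(K)$ is then the base point of two non-commuting loops in $X_k^*$, with lengths bounded independently of $k$ and $y$. Centralizers of nontrivial elements are cyclic, so any nontrivial loop at $y$ fails to commute with one of the two. By (T5) its length is at least some fixed $\epsilon>0$.

Now choose $K'$ so large that each of its boundary curves is the central circle of a relatively compact annulus in $X'^*$ of very large modulus. Apply (T4) to $c_k'^{-1}$ on these annuli. For large $k$, every point of $c_k'^{-1}(\partial K')$ is the base point of a nontrivial loop shorter than $\epsilon$. Hence $c_k^{-1}(K)$ misses $c_k'^{-1}(\partial K')$. The components of $X_k^*-c_k'^{-1}(K')$ are topological annuli, so none of them contains a component of $c_k^{-1}(K)$. This proves the claim.

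\step{Step 2. The limit away from the nodes.}
For large $k$, the map $h_k=c_k'c_k^{-1}$ embeds a given core of $X$ in a fixed core of $X'$, with dilatation tending to $1$. By (T4) these maps are equicontinuous. By symmetry the same holds for their inverses. So a subsequence converges locally uniformly to a homeomorphism $\alpha:X^*\to X'^*$, which is conformal. It extends to an isomorphism of the normalizations.

\step{Step 3. The limit near the nodes.}
Take any core $K'\subset X'$, and a core $K\subset X$ containing $\alpha^{-1}(K')$ in its interior. Let $Y$ be the closure of a component of $X-K$, and let $Y_k\subset X_k$ be its full preimage under $c_k$. For large $k$ the connected set $c_k'(Y_k)$ misses $K'$, so it lies in a single component $Y'$ of $X'-K'$. Since it contains $h_k(\partial Y)$, this component is eventually independent of $k$, and $\alpha(Y\cap X^*)\subset Y'$. If $Y$ contains the $i$th marked point, so does $Y'$. Thus $\alpha$ respects the marked points and the pairs of branches at the nodes, and it extends to an isomorphism $X\to X'$. The components $Y'$ can be made arbitrarily small, so $c_k'\approx\alpha c_k$.
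\end{proof}

\begin{corollary}\label{hausdorff}
The space $\augmod$ is Hausdorff.
\end{corollary}

\begin{proof}
It is first countable, and limits of sequences are unique.
\end{proof}

\section{Branched covers}\label{covers}

Fix a stable curve $X_0$, with set of nodes $N$ and set of marked points $\Sigma$.

\begin{lemma}\label{morse}
There is a holomorphic map $f_0:X_0\to\PP$ such that
\begin{enumerate}
\item the poles of $f_0$ are simple and form a set $D\subset X_0^*$ with $H^1(X_0,\cO(D))=0$;
\item on the normalization, the critical points of $f_0$ are simple and lie over $X_0^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde N$ be the preimage of $N$ in the normalization. Choose a finite set $D\subset X_0^*$ so that the line bundle $\mathcal L=\cO(D-\widetilde N)$ on the normalization has degree at least $2g+2$ on each component. Then $H^1(\mathcal L)=0$, and the sections of $\mathcal L$ have arbitrary $2$-jets at any given point. These sections are meromorphic functions on $X_0$ that vanish at the nodes.

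Those which vanish, as sections, somewhere on $D\cup\widetilde N$, or which have a critical point in $\Sigma$, lie in finitely many hyperplanes. Those with a degenerate critical point outside $D\cup\widetilde N$ lie in a one-parameter family of subspaces of codimension $2$. Let $f_0$ be any other section. Finally, the direct image of $\mathcal L$ is a subsheaf of $\cO_{X_0}(D)$ with finitely supported quotient, so $H^1(X_0,\cO(D))=0$.
\end{proof}

Fix such an $f_0$. Let $d=|D|$, and let $R\subset X_0^*$ be the set of critical points. Put $m_x=1$ for $x\in R$ and $m_x=2$ for $x\in N$. The Riemann--Hurwitz formula on the normalization gives
\[
\sum_{x\in R\cup N}m_x=2d+2g-2 .
\]
If $p:X\to T$ is a deformation of $X_0$, an \emph{extension} is a morphism $f:X\to\PP$ which restricts to $f_0$ on $X_0$.

\begin{lemma}\label{normalform}
Let $f$ be an extension. The map $(p,f):X\to T\times\PP$ is a local isomorphism at every point of $X_0-(R\cup N)$. Near $x\in R\cup N$ it is the double cover
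\[
w^2=P_x(\zeta),\qquad \zeta=f-f_0(x),
\]
where $P_x\in\cO_{T,0}[\zeta]$ is monic of degree $m_x$ and equals $\zeta^{m_x}$ over $0\in T$. The polynomial $P_x$ is unique, and $w$ is unique up to sign.
\end{lemma}

\begin{proof}
Let $x\in X_0$, and let $A$ be the local ring of $T\times\PP$ at $(0,f_0(x))$. The map $f_0$ is finite and flat, and $X$ is flat over $T$. So $\cO_{X,x}$ is finite over $A$, and flat by the fiber criterion, hence free. Its rank is the local degree of $f_0$, which is $2$ on $R\cup N$ and $1$ elsewhere.

In rank $2$, complete $1$ to a basis $1,w$, and complete the square so that $w^2\in A$. Over $0\in T$, the function $w^2$ vanishes to order $m_x$ in $\zeta$. By Weierstrass preparation it is a unit times a polynomial $P_x$ as in the statement. We absorb a square root of the unit into $w$.

Any other choice is $w'=a+bw$, with $a,b\in A$ and $b$ a unit. The condition $w'^2\in A$ forces $a=0$. Uniqueness in the preparation theorem then gives $b^2=1$.
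\end{proof}

For $x\in\Sigma$, let $f_0(x)+a_x$ be the value of $f$ on the section through $x$. The $a_x$ and the non-leading coefficients of the $P_x$ form a morphism
\[
\beta(f):(T,0)\to(H,0),\qquad H=\C^{2d+2g-2+n}.
\]
By uniqueness, its formation commutes with base change. On each fiber, the roots of $P_x$ are the values of $\zeta$ at the critical points and nodes near $x$, a node counting twice.

\begin{proposition}\label{hurwitz}
\leavevmode
\begin{enumerate}
\item Let $X,X'$ be deformations of $X_0$ over the same germ $T$, with extensions $f,f'$. If $\beta(f)=\beta(f')$, exactly one isomorphism of deformations $X\to X'$ pulls $f'$ back to $f$.
\item There is a deformation $X_H\to H$ with an extension $f_H$ such that $\beta(f_H)=\id$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) At each $x\in X_0$, Lemma \ref{normalform} gives exactly one germ of isomorphism $(X,x)\to(X',x)$ over $T\times\PP$ which is the identity on $X_0$. For $x\in R\cup N$ it is $w'=\pm w$, the sign being determined on $X_0$. By uniqueness these germs fit together into an isomorphism between neighborhoods of $X_0$. By properness, we may shrink $T$ so that these neighborhoods are all of $X$ and $X'$. The isomorphism respects the sections because the $a_x$ agree.

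(2) For $x\in R\cup N$, choose disjoint neighborhoods
\[
U_x=\{w_0^2=\zeta^{m_x},\ |\zeta|<2r\}\subset X_0
\]
whose closures miss $\Sigma$. Regard the $P_x$ and $a_x$ as depending on a point of $H$, and shrink $H$ so that all the roots lie in $|\zeta|<r$. On $|\zeta|>r$, the function $P_x(\zeta)/\zeta^{m_x}$ has a holomorphic square root $\rho_x$ equal to $1$ at infinity. Remove from $H\times X_0$ the part $|\zeta|\leq r$ of each $H\times U_x$, and glue in
\[
\{w^2=P_x(\zeta),\ |\zeta|<2r\}\subset H\times\C^2
\]
by the rule $w=\rho_xw_0$ over $r<|\zeta|<2r$. Let $f_H$ be $f_0$ on the old piece and $f_0(x)+\zeta$ on the new ones. Move each $x\in\Sigma$ to the nearby point where $f_0=f_0(x)+a_x$.

The resulting space $X_H$ is proper and flat over $H$. For $x\in N$, completing the square in $P_x$ puts the new piece in the form $uv=\tau$. Topologically, each fiber is therefore $X_0$ with some nodes replaced by annuli, and so it is a stable curve of genus $g$.
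\end{proof}

\section{The universal deformation}\label{universal}

We now remove the dependence on the function. The first task is to list all extensions.

\begin{lemma}\label{functions}
There is a vector space $E$ of dimension $2d-g+1$ with the following property. For every deformation $X\to T$ of $X_0$, there is an extension $\hat f$ on the deformation $X\times E\to T\times E$ such that
\begin{enumerate}
\item every extension on $X$ is the pullback of $\hat f$ by $(\id,s)$, for a unique germ $s:(T,0)\to(E,0)$;
\item if $t_k\to0$ and holomorphic maps $f_k:X_{t_k}\to\PP$ converge uniformly to $f_0$, then for large $k$ the map $f_k$ is the restriction of $\hat f$ to the fiber over some $(t_k,s_k)$, with $s_k\to0$;
\item the restriction of $\hat f$ to $X_0\times E$ does not depend on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Riemann--Roch, $H^0(X_0,\cO(D))$ has dimension $d-g+1$. Choose a set $J\subset X_0^*-D$ of that many points so that evaluation $H^0(X_0,\cO(D))\to\C^J$ is an isomorphism. Put $E=\C^D\times\C^J$.

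Near $D\cup J$ the morphism $p$ is a product. So we may choose a section through each $q\in J$, and extend $1/f_0$ to a fiber coordinate $\xi_y$ near each $y\in D$. The equations $\xi_y=s_y$ define a divisor $D_s$ on $X\times E$. By (T1), evaluation along the chosen sections is an isomorphism from the direct image of $\cO(D_s)$ to $\cO_{T\times E}^J$ near the origin. Let $\hat f$ be the section of $\cO(D_s)$ with values $f_0(q)+s_q$. It restricts to $f_0$, so its polar divisor is exactly $D_s$, and it is an extension. Property (3) is clear.

Any extension on $X$ has its poles along $d$ sections, by Lemma \ref{normalform}. These determine the functions $s_y$, and the values along the chosen sections determine the $s_q$. By (T1) over $T$, these data in turn determine the extension. This proves (1). In (2), Rouch\'e's theorem shows that $f_k$ has one simple pole near each point of $D$ and no others, and the same argument applies on the fiber.
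\end{proof}

\begin{theorem}\label{kuranishi}
Every stable curve $X_0$ has a deformation $X_B\to B$ over a manifold of dimension $3g-3+n$ with the following property. For any family $X\to T$ and any $t\in T$, each isomorphism $X_t\to X_0$ extends uniquely to a morphism of families $X\to X_B$ over the germ $(T,t)$.
\end{theorem}

\begin{proof}
Let $L:E\to H$ be the derivative at $0$ of the restriction of $\beta(\hat f)$ to $\{0\}\times E$. By Lemma \ref{functions}(3), it does not depend on the deformation.

\step{Step 1. The map $L$ is injective.}
Suppose that $Le=0$. Let $T$ be the double point, with ring $\C[\epsilon]/(\epsilon^2)$, and let $f$ be the extension on $X_0\times T$ given by $s=\epsilon e$. Then $\beta(f)=0$, and the same is true of the constant extension $f_0$. By Proposition \ref{hurwitz}(1), the two differ by an automorphism of the deformation $X_0\times T$.

This automorphism has the form $1+\epsilon\theta$, where $\theta$ is a derivation of $\cO_{X_0}$ vanishing at the marked points. At a node $uv=0$, the relation $u\theta(v)+v\theta(u)=0$ shows that $\theta$ is a vector field on each branch which vanishes at the node. By stability, $\theta$ has more zeros on each component of the normalization than the degree of the tangent bundle. So $\theta=0$, whence $f=f_0$ and $e=0$.

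\step{Step 2. The slice.}
Choose a linear map $\lambda:H\to E$ with $\lambda L=\id$, and let $B$ be a neighborhood of $0$ in $\ker\lambda$. Its dimension is
\[
(2d+2g-2+n)-(2d-g+1)=3g-3+n .
\]
Let $X_B$ and $f_B$ be the restrictions of $X_H$ and $f_H$ to $B$.

Let $X\to T$ be any deformation of $X_0$. The map
\begin{equation}\label{ift}
(t,s)\mapsto\bigl(t,\ \lambda\,\beta(\hat f)(t,s)\bigr)
\end{equation}
is an automorphism of the germ $T\times E$. To see this, embed $T$ in some $\C^m$, extend $\lambda\beta(\hat f)$ holomorphically, and apply the inverse function theorem. Thus the subspace $\lambda\beta(\hat f)=0$ is the graph of a morphism $s:T\to E$. By Lemma \ref{functions}(1), exactly one extension $f$ on $X$ has the property that $\beta(f)$ factors through $B$.

A morphism $X\to X_B$ extending the identity of $X_0$, with base map $\psi$, pulls $f_B$ back to an extension with $\beta=\psi$. That extension must be $f$, so $\psi=\beta(f)$. Conversely, for this $\psi$, Proposition \ref{hurwitz}(1) gives exactly one isomorphism $X\to\psi^*X_B$ which pulls $f_B$ back to $f$.
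\end{proof}

The uniqueness in the inverse function theorem also applies to individual fibers.

\begin{proposition}\label{rigid}
Let $b_k,b_k'\to0$ in $B$, and let $\alpha_k:X_{b_k}\to X_{b_k'}$ be isomorphisms such that $\alpha_k\approx\id$ as maps into the total space $X_B$. Then $b_k=b_k'$ for large $k$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{functions} to $X_B\to B$. The function $f_B\alpha_k$ is the restriction of $\hat f$ to the fiber over some $(b_k,s_k)$, with $s_k\to0$. The map $\alpha_k$ carries its critical points and nodes near each $x\in R\cup N$ to those of $f_B|X_{b_k'}$ near $x$, and it respects the marked points. Hence $\beta(\hat f)(b_k,s_k)=b_k'$. This value lies in $B$, so $(b_k,s_k)$ lies on the graph given by \eqref{ift}. On that graph $\hat f=f_B$, and therefore $\beta(\hat f)(b_k,s_k)=b_k$.
\end{proof}

By Theorem \ref{kuranishi}, each element of the finite group $G=\Aut(X_0)$ extends uniquely to an automorphism of the germ of the family $X_B\to B$. So $G$ acts on this family, and $0$ has arbitrarily small invariant neighborhoods. We always take $B$ to be one of them.

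\section{Charts on $\augmod$}\label{charts}

Let $X\to T$ be a family, and let $t_k\to t$. We call an approximation $c_k:X_{t_k}\to X_t$ \emph{adapted} if $c_k\approx\id$ as maps into $X$.

\begin{lemma}\label{adapted}
Adapted approximations exist. In particular, the map $T\to\augmod$, $t\mapsto[X_t]$, is continuous.
\end{lemma}

\begin{proof}
By Theorem \ref{kuranishi} it suffices to treat a sequence $b_k\to0$ in $B$. Near each node of $X_0$, the family has an equation $uv=\tau$. For small $\delta>0$, delete the sets $\{|u|<\delta,\ |v|<\delta\}$. Over a neighborhood of $0$, what remains is a smooth proper family of surfaces with boundary. It has a $C^\infty$ trivialization in which the sections are horizontal. This gives diffeomorphisms from the truncated $X_b$ to the truncated $X_0$, which tend to the identity in the $C^1$ sense as $b\to0$. Each extends over the deleted pieces to a contraction
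\begin{equation}\label{retraction}
r_{b,\delta}:X_b\to X_0 .
\end{equation}
Take $c_k=r_{b_k,\delta_k}$, where $\delta_k\to0$ sufficiently slowly.
\end{proof}

Let $\pi:B\to\augmod$ be the map $b\mapsto[X_b]$. It is continuous and $G$-invariant.

\begin{proposition}\label{chart}
If $B$ is small enough, $\pi$ induces a homeomorphism from $B/G$ onto an open subset of $\augmod$.
\end{proposition}

\begin{proof}
\step{Step 1. Injectivity.}
If no choice of $B$ makes $B/G\to\augmod$ injective, there are $b_k,b_k'\to0$ with $b_k'\notin Gb_k$, and isomorphisms $\alpha_k:X_{b_k}\to X_{b_k'}$. Choose adapted approximations $c_k$ and $c_k'$ for the two sequences. Lemma \ref{limits}, applied to $c_k$ and $c_k'\alpha_k$, gives $\sigma\in G$ with $\sigma^{-1}\alpha_k\approx\id$ along a subsequence. By Proposition \ref{rigid}, $b_k'=\sigma b_k$ for large $k$ in this subsequence, a contradiction.

\step{Step 2. Openness at $0$.}
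Let $W\subset B$ be a neighborhood of $0$, and suppose that some sequence $[X_k]\notin\pi(W)$ converges to $[X_0]$. By (T6), $X_k$ is the fiber over a point $y_k$ of the compact space $V$. We may assume that $y_k\to y$. By Lemma \ref{adapted} and Corollary \ref{hausdorff}, the fiber over $y$ is isomorphic to $X_0$. Theorem \ref{kuranishi} then gives $[X_k]\in\pi(W)$ for large $k$, a contradiction. So $\pi(W)$ is a neighborhood of $[X_0]$.

\step{Step 3. Openness elsewhere.}
Let $b\in B$, and let $B'$, $G'$, $\pi'$ be constructed from the curve $X_b$. Theorem \ref{kuranishi} gives a holomorphic germ
\begin{equation}\label{transition}
\psi:(B,b)\to(B',0)\qquad\text{with}\qquad\pi=\pi'\psi .
\end{equation}
By Step 1 its fibers are finite, so it is open by (T3). By Step 2 for $B'$, the map $\pi$ takes neighborhoods of $b$ to neighborhoods of $\pi(b)$.
\end{proof}

\section{The main theorem}\label{main}

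\begin{theorem}\label{coarse}
The charts $B/G$ make $\augmod$ a normal analytic space. There is a natural transformation $\eta:\SC\to\Mor(\bullet,\augmod)$ sending each stable curve to its class, and every natural transformation $\eta_Y:\SC\to\Mor(\bullet,Y)$ equals $F_*\circ\eta$ for a unique morphism $F:\augmod\to Y$.
\end{theorem}

\begin{proof}
\step{Step 1. The analytic structure.}
By (T2) each $B/G$ is normal. In the notation of \eqref{transition}, the change of chart from $B/G$ to $B'/G'$ near $\pi(b)$ is a homeomorphism induced by $\psi$. It is holomorphic by (T2), and hence an isomorphism by (T3). Any two charts containing a point are thus compatible there with a chart centered at that point, and so with each other. The space is Hausdorff by Corollary \ref{hausdorff}.

\step{Step 2. The transformation $\eta$.}
Let $X\to T$ be a family. Locally on $T$ it admits a morphism to some $X_B$, with base map $\varphi$, and we define $\eta(X)=\pi\varphi$ there.

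Consider two choices $\varphi_i$, with values in $B_i$ for $i=1,2$, near a point $t$. Let $B'$ be constructed from $X_t$. The fiber of $X_{B_i}$ over $\varphi_i(t)$ is identified with $X_t$, and this identification extends to a morphism $X_{B_i}\to X_{B'}$, with base map $\psi_i$. The uniqueness in Theorem \ref{kuranishi} gives $\psi_1\varphi_1=\psi_2\varphi_2$ as morphisms near $t$. Also $\pi_i=\pi'\psi_i$ as morphisms, because this holds pointwise and $B_i$ is reduced. Hence $\pi_1\varphi_1=\pi_2\varphi_2$. The local definitions therefore glue, and they commute with base change.

\step{Step 3. The universal property.}
Let $\eta_Y$ be given. For $\sigma\in G$, the families $\sigma^*X_B$ and $X_B$ are isomorphic. So $\eta_Y(X_B):B\to Y$ is $G$-invariant, and by (T2) it descends to the chart $B/G$. By naturality, its value at a point $[C]$ is the value of $\eta_Y$ on the single curve $C$. A morphism from a reduced space is determined by its values, so these local morphisms glue to a morphism $F:\augmod\to Y$, and no other $F$ is possible. Finally, wherever a family $X$ is isomorphic to $\varphi^*X_B$ we have
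\[
\eta_Y(X)=\eta_Y(X_B)\circ\varphi=F\pi\varphi=F\circ\eta(X).\qedhere
\]
\end{proof}

\section{Comparison with $\DMC$}\label{compare}

A compact analytic curve has a unique algebraic structure, so there is a tautological bijection $\iota:\DMC^{an}\to\augmod$.

\begin{theorem}
The map $\iota$ is an isomorphism of analytic spaces. In particular, $\DMC^{an}$ is a coarse moduli space for $\SC$.
\end{theorem}

\begin{proof}
The family of (T6) has two classifying maps, an algebraic one to $\DMC$ and an analytic one to $\augmod$. Together they give a holomorphic map
\[
V^{an}\to\DMC^{an}\times\augmod
\]
whose image is the graph of $\iota$. By Remmert's theorem the graph is a compact analytic subset; give it the reduced structure. Each of its two projections is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. Both targets are normal, so both projections are isomorphisms by (T3).
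\end{proof}

This completes the proof of the theorem in the introduction.

\section{The space $\Q_\Gamma$}\label{Qsect}

Fix a multicurve $\Gamma$ on $S-Z$. The points $(X,\phi)$ with $\Gamma_\phi\subseteq\Gamma$, up to isotopy, form an open subset of $\augteich$. Its quotient by $\Delta_\Gamma$ is denoted $\Q_\Gamma$. A point of $\Q_\Gamma$ is thus a stable curve with a \emph{$\Gamma$-class} $\mu$, meaning a $\Delta_\Gamma$-orbit of classes of such markings.

Let $c:X'\to X$ be a contraction, and let $\mu$ be a $\Gamma$-class on $X$. By \eqref{transitive}, the markings $\phi'$ with $c\phi'\in\mu$ form a single $\Gamma$-class $c^*\mu$ on $X'$, and $c^*\mu$ determines $\mu$. The operation $c^*$ depends only on the homotopy class of $c^{-1}$ on a core. In particular,
\begin{equation}\label{close}
c_1^*=c_2^*\quad\text{if $c_2c_1^{-1}$ is close enough to the identity on a fixed core.}
\end{equation}
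A sequence $(X_k,\mu_k)$ converges to $(X,\mu)$ in $\Q_\Gamma$ if and only if $\mu_k=c_k^*\mu$ for some approximation $c_k$ and all large $k$.

\begin{lemma}\label{markedlimits}
In Lemma \ref{limits}, if $c_k^*\mu=c_k'^*\mu'$ for large $k$, then $\alpha^*\mu'=\mu$. An automorphism of a stable curve which fixes a $\Gamma$-class is the identity.
\end{lemma}

\begin{proof}
By \eqref{close}, $c_k^*\mu=c_k^*\alpha^*\mu'$ for some $k$, which gives the first statement. For the second, let $\sigma$ fix $\mu$, and choose $\phi\in\mu$. Then $\sigma\phi$ is equivalent to $\phi h$ for some $h\in\Delta_\Gamma$. Since $\sigma$ has finite order, a positive power of $h$ lies in $\Delta_{\Gamma_\phi}$. This group is a direct summand of the free abelian group $\Delta_\Gamma$, so it contains $h$. Thus $\sigma$ is an isometry of the hyperbolic surface $X^*$ which is isotopic to the identity. Each component has nonabelian fundamental group, so $\sigma=\id$.
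\end{proof}

It follows that $\Q_\Gamma$ is Hausdorff.

\begin{definition}
A \emph{$\Gamma$-marking} of a family $X\to T$ is a choice of a $\Gamma$-class $\mu_t$ on each fiber, such that $\mu_{t_k}=c_k^*\mu_t$ for large $k$ whenever $t_k\to t$ and $c_k$ is an adapted approximation.
\end{definition}

By \eqref{close}, the choice of adapted approximation is immaterial. A $\Gamma$-marking induces a continuous map $T\to\Q_\Gamma$, and two $\Gamma$-markings that agree at a point agree near it.

Every $\Gamma$-class $\mu$ on $X_0$ extends to a $\Gamma$-marking over a neighborhood of $0\in B$. Indeed, fix $\delta$, write $r_b$ for the contraction \eqref{retraction}, and put $\mu_b=r_b^*\mu$. If $b_k\to b$ and $c_k$ is adapted, then $r_bc_kr_{b_k}^{-1}$ tends to the identity on a core of $X_0$, so $c_k^*\mu_b=\mu_{b_k}$ for large $k$ by \eqref{close}. Thus a $\Gamma$-marking is obtained locally by transporting one class along a trivialization of the family away from the nodes. This is the notion of \cite[Section 5]{HK}.

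\begin{theorem}\label{fine}
The space $\Q_\Gamma$ is a complex manifold of dimension $3g-3+n$, and it carries a $\Gamma$-marked family $X_\Gamma$. Every $\Gamma$-marked family over an analytic space admits exactly one morphism to $X_\Gamma$ which preserves the markings.
\end{theorem}

\begin{proof}
Given $(X_0,\mu)\in\Q_\Gamma$, extend $\mu$ over $B$, and let $\Phi:B\to\Q_\Gamma$ be the resulting continuous map.

\step{Step 1. The map $\Phi$ is injective near $0$.}
Suppose that $b_k,b_k'\to0$ and that $\alpha_k:X_{b_k}\to X_{b_k'}$ preserves the $\Gamma$-classes. As in Proposition \ref{chart}, we have $\sigma^{-1}\alpha_k\approx\id$ along a subsequence, for some $\sigma\in G$. By Lemma \ref{markedlimits}, $\sigma$ fixes $\mu$ and so is the identity. By Proposition \ref{rigid}, $b_k=b_k'$ for large $k$ in the subsequence. Hence we may shrink $B$ so that $\Phi$ is injective.

\step{Step 2. The map $\Phi$ is open at $0$.}
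Let $c_k:X_k\to X_0$ be an approximation. By Proposition \ref{chart} we may identify $X_k$ with $X_{b_k}$, where $b_k\to0$. By Lemma \ref{limits}, along a subsequence $c_k\approx\sigma c_k'$, with $c_k'$ adapted and $\sigma\in G$. After composing the identifications with $\sigma$, we may assume that $c_k$ is itself adapted. Then $(X_k,c_k^*\mu)=\Phi(b_k)$ for large $k$. So $\Phi$ takes neighborhoods of $0$ to neighborhoods of $(X_0,\mu)$.

\step{Step 3. Gluing.}
Suppose that a $\Gamma$-marked family has a fiber isomorphic to $(X_0,\mu)$. This isomorphism is unique, by Lemma \ref{markedlimits}. By Theorem \ref{kuranishi} it extends to a unique germ of morphism to $X_B$. The extension preserves the markings, since it does so at one point. We summarize this by saying that $X_B$ is \emph{universal at $0$}.

Now let $b\in B$, and construct $B'$ and $\Phi'$ from $(X_b,\mu_b)$. Universality of $X_{B'}$ at $0$ gives a germ $\psi:(B,b)\to(B',0)$ with $\Phi=\Phi'\psi$. It is injective by Step 1, hence a local isomorphism by (T3). It follows that $\Phi$ is open at $b$, that the charts $\Phi$ are holomorphically compatible, and that $X_B$ is universal at every point of $B$. By uniqueness, the marked families $X_B$ glue to a marked family $X_\Gamma\to\Q_\Gamma$. For the same reason, the local morphisms from any $\Gamma$-marked family to $X_\Gamma$ glue to a unique global one.
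\end{proof}

\begin{remark}\label{noalg}
Theorems \ref{coarse} and \ref{fine} depend on (T6) only through Step 2 of Proposition \ref{chart}. One can replace that step by a device from \cite{HK}. Fenchel--Nielsen coordinates show that $\Q_\Gamma$ is a topological manifold of real dimension $6g-6+2n$ (see \cite{Ab2}). The proof above that $\Phi$ is continuous and injective does not use (T6). So $\Phi$ is open by invariance of domain, and then $\pi$ is open because $\Q_\Gamma\to\augmod$ is. With this change, both theorems are independent of the algebraic theory of $\DMC$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} W. Abikoff, Degenerating families of Riemann surfaces, \emph{Ann. of Math.} 105 (1977), 29--44.

\bibitem{Ab2} W. Abikoff, \emph{The real analytic theory of Teichm\"uller space}, Lecture Notes in Math. 820, Springer, 1980.

\bibitem{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

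\bibitem{BS} C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem{Be} A. Beardon, \emph{The geometry of discrete groups}, Springer, 1983.

\bibitem{Bers} L. Bers, Spaces of degenerating Riemann surfaces, in \emph{Discontinuous groups and Riemann surfaces}, Ann. of Math. Studies 79, 1974, 43--55.

\bibitem{Ca} H. Cartan, Quotient d'un espace analytique par un groupe d'automorphismes, in \emph{Algebraic geometry and topology}, Princeton Univ. Press, 1957, 90--102.

\bibitem{DM} P. Deligne and D. Mumford, The irreducibility of the space of curves of given genus, \emph{Publ. Math. IH\'ES} 36 (1969), 75--109.

\bibitem{De} A. Deopurkar, Compactifications of Hurwitz spaces, arXiv:1206.4535.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{GR} H. Grauert and R. Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

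\bibitem{Ha} W. Harvey, Chabauty spaces of discrete groups, in \emph{Discontinuous groups and Riemann surfaces}, Ann. of Math. Studies 79, 1974.

\bibitem{HV} V. Hinich and A. Vaintrob, Augmented Teichm\"uller spaces and orbifolds, \emph{Selecta Math.} 16 (2010), 533--629.

\bibitem{HK} J. H. Hubbard and S. Koch, An analytic construction of the Deligne--Mumford compactification of the moduli space of curves, \emph{J. Differential Geom.} 98 (2014), 261--313; arXiv:1301.0062.

\bibitem{Kn} F. Knudsen, The projectivity of the moduli space of stable curves, II and III, \emph{Math. Scand.} 52 (1983), 161--212.

\bibitem{LV} O. Lehto and K. Virtanen, \emph{Quasiconformal mappings in the plane}, second edition, Springer, 1973.

\bibitem{Mo} G. Mondello, A criterion of convergence in the augmented Teichm\"uller space, arXiv:0802.2011.

\bibitem{Ra} H. Rauch, Weierstrass points, branch points, and moduli of Riemann surfaces, \emph{Comm. Pure Appl. Math.} 12 (1959), 543--560.

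\bibitem{RS} J. Robbin and D. Salamon, A construction of the Deligne--Mumford orbifold, \emph{J. Eur. Math. Soc.} 8 (2006), 611--699.

\bibitem{Va} R. Vakil, Recursions, formulas, and graph-theoretic interpretations of ramified coverings of the sphere by surfaces of genus 0 and 1, arXiv:math/9812105.

\end{thebibliography}

\end{document}
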